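# Exact fusion and de-fusion thresholds for dynamical abelian anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of one electric charge and one magnetic flux, with nontrivial mutual statistics $e^{2\pi i\alpha}$, in the dynamical Toric Code and its extension to all finite abelian groups. We obtain the exact bound state energies, a necessary and sufficient condition for binding, and absolute continuity of the spectrum inside the scattering band. For self-dual couplings the de-fusion thresholds are elementary functions of $\alpha$ and the momentum, and at the upper threshold the binding energy vanishes with exponent $1/\alpha$ or $1/(1-\alpha)$. In the Toric Code the fused fermion is stable across the Brillouin zone exactly when the ratio of the hopping parameters lies between $1/\sqrt2-1$ and $3/\sqrt2-1$. This disproves a conjecture of Nachtergaele and Sherman.

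## I. Introduction

Anyons in a material move, scatter and bind, whereas those of Kitaev's quantum double models [1] are static. Nachtergaele and Sherman [2] added hopping terms to the Toric Code that conserve the number of anyons of each type. A term of strength $\lambda$ moves individual anyons, and a term of strength $\rho$ moves them only when a charge and a flux are adjacent. They showed that the pair binds when $|\lambda/\rho|$ is small, and they solved the problem at the momenta where it becomes one-dimensional. On numerical grounds they conjectured that a bound state exists at all momenta whenever $\lambda/\rho>0$. They also expected the spectrum at $\rho=0$ to be absolutely continuous.

Bachmann, Nachtergaele and Vadnerkar [3] extended the model to every finite abelian group. They gave a sufficient condition for binding and proved that there are no bound states at $\rho=0$. To our knowledge, the location of the de-fusion transition and the dispersion relation of the fused particle have remained undetermined at generic momenta.

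We determine both, for arbitrary couplings, and identify the spectral type. The answer is simplest when charge and flux have the same hopping strength. A bound state of even parity then exists at every momentum, apart from the one point where all hopping amplitudes vanish, if and only if

$$
\frac{\alpha}{\sin(\pi\alpha/2)}<1+\frac{\lambda}{\rho}<\frac{2-\alpha}{\sin(\pi\alpha/2)} .\tag{1}
$$

For odd parity one replaces $\alpha$ by $1-\alpha$. Outside this window we find exactly which momenta still support a bound state.

Our tool is the Green's function of a square lattice with one Aharonov–Bohm flux, which has a history of its own. Zhitomirskaya and Mandel'shtam [4] gave an explicit representation of it. Budd [5] and Elvey Price [6] counted lattice walks by winding angle using elliptic functions, and found algebraic generating functions at rational flux. Kenyon and Wilson [7] computed it for flux $\pi$ at the band edge. We claim no priority for the existence of such formulas. We need one for unequal horizontal and vertical hopping, and derive it directly. The derivation adapts the contour integrals of discrete exponentials of Refs. [8], and is related to the lattice Sommerfeld integrals of Ref. [9].

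## II. The space of states with one charge and one flux

Consider the quantum double model of a finite abelian group on the infinite square lattice, and fix a type of charge and a type of flux. The states with the charge at a vertex $v$, the flux on a face $f$, and no other excitation form an orthonormal basis $|v,f\rangle$ of a space $\mathcal H^{\epsilon\mu}$ [2,3].

Label each face by its upper right corner and put $x=(m,n)=v-f$. The charge sits at a corner of $f$ when $x$ is one of the four *ribbon sites*

$$
x_0=(0,0),\quad x_1=(0,-1),\quad x_2=(-1,-1),\quad x_3=(-1,0).
$$

Let $P$ be the projection onto these sites. Let $S_j^\epsilon$ and $S_j^\mu$ be the unitaries that move the charge or the flux by the unit vector $e_j$, by applying a one-edge string operator.

By the commutation relations of string operators [1,3], a closed sequence of moves multiplies $|v,f\rangle$ by $\omega^{\nu}$. Here $\nu$ is the winding number of $x$ around the plaquette of ribbon sites, and $\omega$ is a root of unity. We assume nontrivial mutual statistics,

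$$
\omega=e^{2\pi i\alpha},\qquad 0<\alpha<1,\qquad \beta:=1-\alpha .
$$

The Toric Code has $\alpha=1/2$.

These holonomies fix the four unitaries up to a choice of phases for the basis. After a Fourier transform in $f$, we may therefore take, at total momentum $p$,

$$
S_j^\epsilon=T_j,\qquad S_j^\mu=e^{-ip_j}T_j^*\qquad\text{on }\ell^2(\mathbb Z^2).
$$

Here $(T_1\psi)(m,n)=\psi(m-1,n)$ and $(T_2\psi)(m,n)=\psi(m,n-1)$, except on a cut:

$$
(T_2\psi)(m,0)=\bar\omega\,\psi(m,-1)\qquad\text{for }m\le-1 .
$$

## III. The Hamiltonian in the $\epsilon\mu$ sector

The models of Refs. [2,3] leave $\mathcal H^{\epsilon\mu}$ invariant. Up to a constant, both act on it as

$$
\sum_{j=1,2}\tau\left[\lambda_\epsilon S_j^\epsilon+\lambda_\mu S^\mu_j+\rho\,P(S_j^\epsilon+S_j^\mu)P\right]+\text{h.c.}
$$

Ref. [3] has $\tau=1$ and Ref. [2] has $\tau=-2i$. We normalize $\rho$ as in the reduced Hamiltonian $H_K$ used for the spectral and numerical results of Ref. [2], where $K=p/4$. This $\rho$ is twice the coefficient in the spin Hamiltonian of that paper, because $1-B_f=2$ on an occupied face.

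The coefficient of $T_j$ away from the ribbon sites is $t_j=\tau\lambda_\epsilon+\bar\tau\lambda_\mu e^{ip_j}$. Conjugating by a plane wave makes it positive and gives

$$
\begin{aligned}
H_p&=H^0+V,\\
H^0&=a(T_1+T_1^*)+b(T_2+T_2^*),\\
V&=P(v_1T_1+v_2T_2)P+\text{h.c.},
\end{aligned}\tag{2}
$$

with

$$
a=|t_1|,\qquad b=|t_2|,\qquad v_j=\rho(\tau+\bar\tau e^{ip_j})\,\bar t_j/|t_j| .
$$

We assume $ab>0$ unless stated otherwise.

Put $E_0=2(a+b)$. We have $\|H^0\|\le E_0$, and plane waves truncated far from the cut are approximate eigenvectors. Since $V$ has finite rank, the essential spectrum of $H_p$ is $[-E_0,E_0]$. The rest of the analysis is based on the $4\times4$ matrix

$$
g(E)=P(E-H^0)^{-1}P .
$$

## IV. Symmetries

The sign $(-1)^{m+n}$ anticommutes with $H_p$, so it suffices to study positive energies. The operator $H^0$ commutes with a unitary parity $\Pi$ and an antiunitary reflection $J$:

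$$
(\Pi\psi)(m,n)=e^{\mp i\pi\alpha}\psi(-1-m,-1-n),\qquad
(J\psi)(m,n)=\overline{\psi(m,-1-n)} .
$$

The upper sign applies for $n\ge0$ and the lower one for $n<0$. These two involutions commute and permute the ribbon sites transitively. Hence one column of $g(E)$ determines the whole matrix.

The even part of the range of $P$ has the basis consisting of $(|x_0\rangle+e^{i\pi\alpha}|x_2\rangle)/\sqrt2$ and its image under $J$. Write $G_i=\langle x_i|g(E)|x_0\rangle$. For real $E>E_0$, the even blocks of $g$ and of $PH^0P$ are

$$
g_+=\begin{pmatrix}d&\bar c\\ c&d\end{pmatrix},\qquad
M=\begin{pmatrix}0&\bar\kappa\\ \kappa&0\end{pmatrix},\tag{3}
$$

where

$$
d=G_0+e^{-i\pi\alpha}G_2,\qquad c=G_1+e^{i\pi\alpha}G_3,\qquad \kappa=b+ae^{i\pi\alpha}.
$$

Complex conjugation maps $H^0$ at flux $\alpha$ to $H^0$ at flux $\beta$, and reverses the parity. The odd blocks are therefore the complex conjugates of the even blocks at flux $\beta$.

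## V. The Green's function at the ribbon sites

### A. A contour integral

For $E>E_0$, define $k\in(0,1)$ by

$$
E^2=4(b+ak)(b+a/k).\tag{4}
$$

We use Jacobi's functions $\operatorname{sn},\operatorname{cn},\operatorname{dn},\Theta$ and $Z=\Theta'/\Theta$ of modulus $k$, with quarter periods $K,K'$ [10]. There is a unique $\eta=i\sigma$ with $0<\sigma<K'$ and $\operatorname{sn}\eta=i\sqrt{a/(bk)}$. Set

$$
z(u)=k\operatorname{sn}u\operatorname{sn}(u+\eta),\qquad w(u)=\frac{\operatorname{sn}u}{\operatorname{sn}(u+\eta)} .
$$

For $s=\operatorname{sn}u$ and $s'=\operatorname{sn}(u+\eta)$, the addition theorem reads

$$
s^2+s'^2-2ss'\operatorname{cn}\eta\operatorname{dn}\eta=(1+k^2s^2s'^2)\operatorname{sn}^2\eta .
$$

Dividing by $ss'$ and using (4) gives

$$
a(z+z^{-1})+b(w+w^{-1})=E.\tag{5}
$$

Thus $z^mw^n$ solves the eigenvalue equation without flux. To insert the flux we use

$$
F(u)=\frac{\Theta(u+\delta)\,\Theta(0)}{\Theta(u)\,\Theta(\delta)},\qquad \delta=2K\alpha .
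$$

This function has period $2K$ and satisfies $F(u+2iK')=\bar\omega F(u)$, $F(0)=1$ and $F'(0)=Z(\delta)$. Modulo $2K$ and $2iK'$, its only pole is a simple one at $iK'$, with residue $e^{-i\pi\alpha}\operatorname{sn}\delta$.

Let $y_+=(K'-\sigma)/2$ and $y_-=y_+-K'$, and define

$$
\psi_\pm(m,n)=\int_{-K+iy_\pm}^{K+iy_\pm}z^mw^nF\,du .
$$

Let $\psi=\psi_+$ for $n\ge0$ and $\psi=\psi_-$ for $n\le-1$. We show that $\psi$ is a multiple of $(E-H^0)^{-1}|x_0\rangle$.

First we check that $\psi\in\ell^2$. On the upper contour $u+\eta=\bar u+iK'$, so $|z|=1$ and $w=k|\operatorname{sn}u|^2$. By (5), $w\ne1$ there. At $u=iy_+$ we have $w<1$, because $y_+<K'/2$ and $k|\operatorname{sn}(iK'/2)|^2=1$. Hence $\max w<1$ on the contour.

The function $z$ is elliptic of order two and invariant under $u\mapsto-\eta-u$. Its critical points therefore lie on the lines $\operatorname{Im}u\equiv-\sigma/2\pmod{K'}$, which miss the contour. Using $\arg z$ as the integration variable, Bessel's inequality gives

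$$
\sum_m|\psi_+(m,n)|^2\le \text{const}\cdot(\max w)^{2n}\qquad(n\ge0).
$$

On the lower contour $z$ and $w$ are replaced by their inverses, and the same argument applies.

Next we match the two half-planes. In the strip $y_-<\operatorname{Im}u<y_-+2K'$, the integrand can have only the following poles, listed from bottom to top:

| position | $-\eta$ | $0$ | $iK'-\eta$ | $iK'$ |
|---|---|---|---|---|
| order | $n-m$ | $-m-n$ | $m-n$ | $m+n+1$ |

The upper contour passes between the second and the third. The integral along the top of the strip equals $\bar\omega\psi_-$. On the rows $n=0$ and $n=-1$ this has the following consequences.

- For $m\le-1$ the last two poles are absent, so $\psi_+=\bar\omega\psi_-$.
- For $m\ge0$ the first two poles are absent, so $\psi_+=\psi_-$. The one exception is $(0,-1)$, where $\psi_--\psi_+=2\pi i\operatorname{sn}\eta$.

Both $\psi_+$ and $\psi_-$ solve the equation without flux on all of $\mathbb Z^2$. These matching conditions therefore give

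$$
(E-H^0)\psi=-2\pi i\,b\operatorname{sn}\eta\,|x_0\rangle=2\pi\sqrt{ab/k}\;|x_0\rangle .\tag{6}
$$

### B. Evaluation by residues

The quantity $(1-\bar\omega)\psi_-$ is $2\pi i$ times the sum of the residues in the strip. Put

$$
R_1=F(-\eta),\qquad R_2=F(iK'-\eta).
$$

For $x_0,x_1,x_2,x_3$ the sums of residues are, respectively,

$$
e^{-i\pi\alpha}\operatorname{sn}\delta,\qquad (1-R_2)\operatorname{sn}\eta,\qquad \frac{Z(\delta)}k,\qquad \frac{1-R_1}{k\operatorname{sn}\eta}.
$$

We have $\psi=\psi_-$ at the first three sites and $\psi=\bar\omega\psi_-$ at $x_3$. Dividing by the constant in (6), we obtain

$$
\begin{aligned}
G_0&=\frac{k\operatorname{sn}\delta}{2\sqrt{abk}\,\sin\pi\alpha},&
G_1&=\frac{R_2-1}{b(1-\bar\omega)},\\
G_2&=\frac{e^{i\pi\alpha}Z(\delta)}{2\sqrt{abk}\,\sin\pi\alpha},&
G_3&=\frac{R_1-1}{a(1-\omega)} .
\end{aligned}\tag{7}
$$

The entries of (3) are thus

$$
d=\frac{k\operatorname{sn}\delta+Z(\delta)}{2\sqrt{abk}\,\sin\pi\alpha},\qquad
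c=\frac{ae^{i\pi\alpha}(R_2-1)-b(R_1-1)}{2iab\sin\pi\alpha}.\tag{8}
$$

### C. The band edge

Rescale the energy so that $a+b=1$, and write

$$
a=\sin^2\gamma,\qquad b=\cos^2\gamma,\qquad \gamma'=\pi/2-\gamma,\qquad 0<\gamma<\pi/2 .
$$

Let $q=e^{-\pi K/K'}$ and $\ell=\pi/(2K')$. For theta functions of nome $q$, Jacobi's imaginary transformation gives $\sqrt k=\vartheta_4/\vartheta_3$, $\ell^{-1}=\vartheta_3^2$ and $\sqrt k\operatorname{sn}(iy)=i\vartheta_1(\ell y)/\vartheta_2(\ell y)$. Hence, as $E\downarrow E_0$,

$$
E-E_0=64ab\,q^2(1+O(q)),\qquad \ell=\sqrt k+O(q^2),\qquad \ell\sigma=\gamma+O(q^2).
$$

With $h(y)=e^{(1-2\alpha)y}/\cosh y$ and $C=\ell\operatorname{sn}\delta$, we have

$$
F(u)=C\sum_{j\in\mathbb Z}h\big(\ell(u+2jK)\big).
$$

Indeed, both sides have the same poles, residues and multipliers. Their difference is entire and bounded, hence constant, and the constant is zero because $\omega\neq1$.

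Summing the leading exponentials of the terms with $j\ne0$ gives, locally uniformly in $y=\ell u$ away from the poles,

$$
F=C\left[h(y)+Xe^{-2\alpha y}+Ye^{2\beta y}\right]+O(q^2),\qquad
X=\frac{2q^{2\alpha}}{1-q^{2\alpha}},\quad Y=\frac{2q^{2\beta}}{1-q^{2\beta}} .
$$

The condition $F(0)=1$ says that $C(1+X+Y)=1+O(q^2)$. Evaluating the derivative at $0$, and the values at $y=-i\gamma$ and $y=i\gamma'$, we find up to $O(q^2)$

$$
\begin{aligned}
(k\operatorname{sn}\delta+Z(\delta))/\sqrt k&=C(2\beta-2\alpha X+2\beta Y)=2\beta-2CX,\\
bR_1-ae^{i\pi\alpha}R_2&=C\left[(1+Y)e^{-2i\beta\gamma}+X\cos2\gamma\;e^{2i\alpha\gamma}\right]\\
&=e^{-2i\beta\gamma}+iCX\sin2\gamma\;e^{2i\alpha\gamma}.
\end{aligned}
$$

So $g_+$ has a finite limit at the band edge, with entries

$$
d_*=\frac{\beta}{\sqrt{ab}\,\sin\pi\alpha},\qquad
c_*=\frac{b-ae^{i\pi\alpha}-e^{-2i\beta\gamma}}{2iab\sin\pi\alpha}.\tag{9}
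$$

The leading correction has rank one:

$$
g_+(E)=g_+(E_0)-\frac{CX}{\sqrt{ab}\,\sin\pi\alpha}\,|\zeta\rangle\langle\zeta|+O(E-E_0),\qquad
\zeta=\begin{pmatrix}1\\ e^{2i\alpha\gamma}\end{pmatrix}.\tag{10}
$$

Here $CX$ is asymptotic to a positive multiple of $(E-E_0)^\alpha$.

## VI. The spectrum in the $\epsilon\mu$ sector

### A. Bound states

For $E>E_0$, the matrix $g(E)$ is positive definite and decreases with $E$. With $B=(E-H^0)^{-1/2}$ we have $H_p-E=B^{-1}(BVB-1)B^{-1}$, and $BVB$ has the same nonzero eigenvalues as $g(E)V$.

The number of eigenvalues of $H_p$ above $E$ therefore equals the number of eigenvalues of $g(E)V$ above $1$. This is also the number of positive eigenvalues of $V-g(E)^{-1}$. As $E\downarrow E_0$, that matrix increases to a finite limit, so the count passes to the limit. We have proved the following.

*For all couplings, the eigenvalues of $H_p$ above $E_0$ are the roots of*

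$$
\det\big(1-g(E)V\big)=0,\tag{11}
$$

*with $g$ given by (7). Their number, with multiplicity, is the number of eigenvalues of $g(E_0)V$ exceeding $1$, with $g(E_0)$ given by (9).*

There are at most two, since the spectrum of $V$ is symmetric about zero. Because $g(E_0)$ is finite, there are none when $\rho$ is small enough at the given momentum. This is a lattice counterpart of the magnetic Hardy inequality of Laptev and Weidl [11].

We can also decide when $E_0$ itself is an eigenvalue. It is not one for $H^0$, since an eigenvector would satisfy $T_j\psi=\psi$. It is therefore an eigenvalue of $H_p$ exactly when some nonzero $\varphi=Vg(E_0)\varphi$ lies in the range of $E_0-H^0$.

By the spectral theorem and monotone convergence, $\varphi$ lies in that range exactly when $\langle\varphi,(g(E_0)-g(E))\varphi\rangle=O(E-E_0)$. By (10), we conclude:

*The edge $E_0$ is an eigenvalue if and only if $1-Vg(E_0)$ has a nonzero null vector orthogonal to $\zeta$ and to its odd-parity counterpart.*

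### B. Scattering states

Suppose that $H_p\psi=E\psi$ with $\psi\in\ell^2$ and $|E|<E_0$. Let $\hat\psi_n(\theta)$ be the Fourier transform of row $n$. For $n\ne0,-1$,

$$
b(\hat\psi_{n+1}+\hat\psi_{n-1})=(E-2a\cos\theta)\hat\psi_n .
$$

Choose an interval $I$ on which $|E-2a\cos\theta|<2b$. For $\theta\in I$ the recursion has no nonzero square-summable solution on a half-line. Hence every $\hat\psi_n$ vanishes almost everywhere on $I$.

Split row $-1$ into its parts $f_+$ and $f_-$, supported on $m\ge0$ and $m<0$. On $I$ we have $\hat f_++\hat f_-=0$. The eigenvalue equation on row $0$ says that $\hat f_++\bar\omega\hat f_-$ equals a trigonometric polynomial on $I$, which comes from $V\psi$. As $\omega\ne1$, each of $\hat f_\pm$ agrees on $I$ with a trigonometric polynomial.

By the theorem of F. and M. Riesz, a function in the Hardy space $H^2$ that vanishes on a set of positive measure is zero. Therefore $f_\pm$ are finitely supported. Since $\hat\psi_{-1}$ vanishes on $I$, row $-1$ is zero, and likewise row $0$. The free Dirichlet operator on a half-plane has no eigenvalues, so $\psi=0$. Thus there are no eigenvalues inside the band.

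To exclude singular continuous spectrum, we first show that $g(E)$ is an algebraic function of $E$. Let $N\alpha$ be an integer. Then $\operatorname{sn}(N\delta)=0$, so by the multiplication formulas the values of $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ at multiples of $\delta$ are algebraic in $k$. The addition formula for $Z$ gives

$$
NZ(\delta)=k^2\operatorname{sn}\delta\sum_{j=1}^{N-1}\operatorname{sn}(j\delta)\operatorname{sn}((j+1)\delta).
$$

The function $F^N$ is elliptic with a single pole of order $N$ at $iK'$. It is therefore a linear combination of $1$, $\operatorname{sn}^2u$ and the first $N-2$ derivatives of $\operatorname{sn}^2u$. The coefficients are uniquely fixed by the zero of order $N$ at $iK'-\delta$ and the value $1$ at $0$. These conditions form a linear system with entries algebraic in $k$. Hence $R_1$ and $R_2$ are algebraic in $k$, and (4) and (7) prove the claim.

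It follows that $P(E-H_p)^{-1}P=(1-gV)^{-1}g$ is algebraic. It is thus locally bounded up to the real axis, apart from finitely many points. So $P$ annihilates the singular continuous subspace of $H_p$, and in the same way that of $H^0$.

Let $\psi$ lie in the singular continuous subspace of $H^0$, and let $T$ be one of $T_j,T_j^*$. Since $[T,H^0]=[T,H^0]P$, induction gives $(H^0)^nT\psi=T(H^0)^n\psi$. So $T\psi$ has the same spectral measure as $\psi$. The subspace is therefore invariant under all magnetic translations. Its vectors vanish at $x_0$, so they vanish everywhere.

Finally, let $\psi$ lie in the singular continuous subspace of $H_p$. Then $PH_p^n\psi=0$ for all $n$, so $H_p^n\psi=(H^0)^n\psi$. Thus $\psi$ is singular continuous for $H^0$, and $\psi=0$. We conclude:

*For all couplings, $H_p$ has no singular continuous spectrum, and its spectrum in $(-E_0,E_0)$ is purely absolutely continuous.*

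## VII. De-fusion thresholds

Now let $\lambda_\epsilon=\lambda_\mu=\lambda$ and $r=\lambda/\rho$, with $\lambda\rho\neq0$. Then $V=r^{-1}PH^0P$ conserves parity. The ratio $a/b=\tan^2\gamma$ is $|\sin(p_1/2)/\sin(p_2/2)|$ in the model of Ref. [2], and the same expression with cosines in that of Ref. [3]. We treat even parity. Exchanging $\alpha$ and $\beta$ gives odd parity.

### A. The binding window

The eigenvalues of $g_+M$ are

$$
\Lambda_\pm(E)=\operatorname{Re}(c\bar\kappa)\pm\sqrt{d^2|\kappa|^2-\big(\operatorname{Im}(c\bar\kappa)\big)^2}.\tag{12}
$$

They have opposite signs, because $g_+>0$ and $\det M<0$. By (11), the dispersion relation of the fused particle is $\Lambda_+(E)=r$ for $r>0$, and $\Lambda_-(E)=r$ for $r<0$. From (9), with $a+b=1$,

$$
1+c_*\bar\kappa=\frac{b(1-e^{-2i\beta\gamma})-a(1-e^{2i\beta\gamma'})}{2iab\sin\pi\alpha}.
$$

The thresholds $r_\pm=\Lambda_\pm(E_0)$ are therefore given by

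$$
\begin{aligned}
1+r_\pm&=\frac{b\sin2\beta\gamma+a\sin2\beta\gamma'\pm2\sqrt D}{2ab\sin\pi\alpha},\\
D&=\beta^2ab\,(a^2+b^2+2ab\cos\pi\alpha)-(b\sin^2\beta\gamma-a\sin^2\beta\gamma')^2 .
\end{aligned}\tag{13}
$$

*There is exactly one even bound state above the band if $r_-<r<r_+$, and none otherwise.*

At $a=b$, formula (13) reduces to $1+r_\pm=(1\pm\beta)/\sin(\pi\alpha/2)$, which is the window (1).

When exactly one of $a,b$ vanishes, the problem splits into chains. Two of them, exchanged by $\Pi$, have one bond multiplied by $s=1+1/r$. Such a chain has the eigenvalues $\pm(a+b)(|s|+|s|^{-1})$ if $|s|>1$, that is if $r>-1/2$, and none otherwise [2].

To compare different momenta, fix $r$. There is no even bound state exactly when $2(a+b)-H_p\ge0$ on the even subspace. This operator is linear in $(a,b)$. On the segment $a+b=1$, the values of $a$ without a bound state therefore form a closed interval, possibly empty. By (13), the interval is symmetric about $1/2$. This yields the complete phase diagram:

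- If $r$ satisfies (1), the even pair is bound at every momentum with $(a,b)\ne(0,0)$.
- If $r\le-1/2$, it is bound at no momentum.
- For all other $r$, it is unbound exactly when $\gamma_c\le\gamma\le\pi/2-\gamma_c$. Here $\gamma_c\in(0,\pi/4]$ is the smallest solution of $r=r_+(\gamma)$ if $r>0$, and of $r=r_-(\gamma)$ if $r<0$.

### B. The approach to threshold

At $r=r_\pm$, let $\varphi$ be the null vector of $g_+(E_0)-rM^{-1}$. If $\varphi\perp\zeta$, then $\varphi\propto(1,-e^{2i\alpha\gamma})^t$, which forces

$$
r=c_*\bar\kappa-d_*e^{2i\alpha\gamma}\bar\kappa .
$$

The cosine decreases on $[0,\pi]$, so

$$
\operatorname{Re}(e^{2i\alpha\gamma}\bar\kappa)=b\cos2\alpha\gamma+a\cos2\alpha\gamma'>b\cos2\gamma+a\cos2\gamma'=(b-a)^2\ge0 .
$$

Orthogonality thus implies $r<\operatorname{Re}(c_*\bar\kappa)$, which by (12) excludes $r=r_+$. In particular, the even sector has no eigenvalue at the band edge when $r=r_+$.

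First-order perturbation theory for the simple eigenvalue $\Lambda_+$ gives

$$
\Lambda_+(E)-r_+\sim r_+\frac{\langle\varphi,(g_+(E)-g_+(E_0))\varphi\rangle}{\langle\varphi,g_+(E_0)\varphi\rangle}.
$$

By (10), the right side is asymptotic to a negative multiple of $(E-E_0)^\alpha$. Hence, for every $\gamma$, the bound state energy obeys

$$
E-E_0\sim \text{const}\cdot(r_+-r)^{1/\alpha}\qquad\text{as }r\uparrow r_+,\tag{14}
$$

with a positive constant. For the elementary charge and flux of the $\mathbb Z_N$ model, the exponents of the two parities are $N$ and $N/(N-1)$.

The lower threshold can behave differently. At $a=b$, the numbers $c_*$, $\kappa$ and $e^{2i\alpha\gamma}$ are all real multiples of $e^{i\pi\alpha/2}$. The null vector at $r_-$ is then $(1,-e^{2i\alpha\gamma})^t$, which is orthogonal to $\zeta$. By Sec. VI A, the state is still normalizable when it reaches the band edge.

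## VIII. The Toric Code and its Dirac cone

At $\alpha=1/2$ we have $\delta=K$, $Z(\delta)=0$ and $F=\operatorname{dn}$. With $\Gamma_j=P(T_j+T_j^*)P$, formula (7) becomes $g=g_0+g_1\Gamma_1+g_2\Gamma_2$, where

$$
g_0=\frac12\sqrt{\frac{k}{ab}},\qquad
g_1=\frac{\sqrt{1+ak/b}-1}{2a},\qquad
g_2=\frac{\sqrt{1+bk/a}-1}{2b}.
$$

At $a=b=k=1$, the values $g_0=1/2$ and $g_1=(\sqrt2-1)/2$ agree with Ref. [7].

Because $\omega=-1$, the operators $PT_1P$ and $PT_2P$ satisfy the canonical anticommutation relations on the range of $P$. Writing $|v|^2=|v_1|^2+|v_2|^2$, it follows that

$$
(gV)^2-2\operatorname{Re}(g_1v_1+g_2v_2)\,gV-(g_0^2-g_1^2-g_2^2)|v|^2=0 .
$$

For $V\ne0$, the two roots of this quadratic have opposite signs. Each is a double eigenvalue of $gV$, since $V$ has two eigenvalues of each sign. Section VI A now gives the solution for arbitrary $\lambda_\epsilon,\lambda_\mu,\rho$.

*A bound state above the band exists if and only if*

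$$
Q(k):=2\operatorname{Re}(g_1v_1+g_2v_2)+(g_0^2-g_1^2-g_2^2)|v|^2
$$

*satisfies $Q(1)>1$. It is doubly degenerate, and its energy is (4) evaluated at the unique root of $Q(k)=1$ in $(0,1)$.*

In the self-dual case with $a=b$, this equation factors into $1+r=\sqrt{1+k}\pm\sqrt{k/2}$. Its solution is

$$
E=2a(\xi+\xi^{-1}),\qquad \xi=\sqrt2\,\Big|\sqrt{2(1+r)^2-1}-(1+r)\Big|,\tag{15}
$$

valid for

$$
\frac1{\sqrt2}-1<r<\frac3{\sqrt2}-1 .\tag{16}
$$

The upper limit in (16) is about $1.121$, so the conjecture of Ref. [2] is false. In particular, consider the parameters $r=1.5$, $K=(\pi/4,\pi/4)$, where that paper interprets a finite-volume eigenvector as loosely bound. The infinite system has no eigenvalue at all there.

Formula (15) also explains the asymmetry observed in Ref. [2]. The level meets the continuum tangentially at the upper end of (16), and with nonzero slope at the lower end.

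In the self-dual model the energy is homogeneous of degree one in $(a,b)$, and $(a,b)\approx2|\lambda|(|p_1|,|p_2|)$ near $p=0$. The Dirac cone found at $\lambda=0$ in Ref. [2] therefore persists as a complete cone exactly in the window (16). For other $r>-1/2$, closed wedges around the diagonals dissolve into the continuum. If instead $\lambda_\epsilon\neq\lambda_\mu$, then $V$ vanishes at $p=0$ while $ab>0$, and there is no bound state in a neighborhood of $p=0$.

## IX. Discussion

We have determined the spectrum of a charge–flux pair with nontrivial braiding in the dynamical abelian quantum double models. The mutual statistics prevents weak binding wherever the relative motion is two-dimensional. It also sets the critical couplings (13) and the exponent (14).

Statistics-dependent threshold laws are known for continuum anyons [12], and the exponent $1/\alpha$ is the one suggested by Aharonov–Bohm point interactions [13]. Here it is derived from a microscopic spin Hamiltonian, together with the exact location of the transition.

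We have not treated pairs with $\omega=1$, or the momenta with $ab=0$ away from self-duality. Sections V and VI A apply to any Hermitian interaction on the ribbon sites, and Section V holds for every real $\alpha\in(0,1)$. They may therefore be useful for non-abelian anyons, one fusion channel at a time, once suitable hopping terms have been constructed.
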